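\documentclass[10pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\Ld}{Ldim}
\DeclareMathOperator{\Var}{Var}
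\DeclareMathOperator{\Cov}{Cov}

\allowdisplaybreaks

\title{Uniform convergence and learning from strongly mixing observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vapnik--Chervonenkis (VC) theory is known to extend from independent to $\beta$-mixing observations. We show that it does not extend to strongly ($\alpha$-)mixing observations, however fast the mixing is. For any prescribed positive mixing rate, we construct a stationary Markov chain whose empirical measure converges arbitrarily slowly over a class of VC dimension at most 2. We also give a class of VC dimension at most 6 that no algorithm can learn from such chains. In the positive direction, we prove a distribution-free Bernstein type bound under strong mixing for every class of finite Littlestone dimension $d$. The sample size it requires grows like $2^d$, and we show that this growth is necessary.
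\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be observations with values in a measurable space $\mX$ and a common law $P$, and let $\mC$ be a class of measurable subsets of $\mX$. We study the uniform deviation
\begin{equation}\label{eq:dev}
\|P_n-P\|_{\mC}:=\sup_{C\in\mC}|P_n(C)-P(C)|,\qquad P_n:=\frac1n\sum_{i=1}^n\delta_{X_i},
\end{equation}
and the related problem of learning an unknown member of $\mC$ from labelled observations. Our interest is in the case where the sequence is only strongly mixing.

For independent observations, both problems are governed by the VC dimension; see Vapnik and Chervonenkis \cite{VC71} and Blumer et al.~\cite{BEHW89}. Under $\beta$-mixing, distant blocks can be coupled with independent blocks (Berbee \cite{Be79}), and the theory carries over. Nobel and Dembo \cite{ND93} showed that a uniform law of large numbers for independent observations remains true for stationary $\beta$-mixing ones with the same marginal law. Yu \cite{Yu94} and Karandikar and Vidyasagar \cite{KV02} obtained rates, and Arcones and Yu \cite{AY94} proved a uniform central limit theorem for VC classes.

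Under strong mixing such a coupling need not exist (Dehling \cite{De83}). Exponential inequalities for a single function are still available, see Merlev\`ede et al.~\cite{MPR09}, and so are maximal inequalities for finite classes, see the recent work \cite{EP26}. Infinite classes have been treated through brackets (Andrews and Pollard \cite{AP94}), through nets in the supremum norm (Modha and Masry \cite{MM96}, Steinwart and Christmann \cite{SC09}), or with $P$ known to the learner (Vidyasagar \cite{Vi05}). For general VC classes, the strongest result we know is due to Adams and Nobel \cite{AN10}: \eqref{eq:dev} tends to zero along every stationary ergodic process. See also van Handel \cite{vH13}. This theorem gives no rate. Nobel \cite{No95} had shown that the result of \cite{ND93} fails for general ergodic processes.

These works leave open whether $\beta$-mixing can be weakened to strong mixing; see \cite{Vi03,Vi05} for the learning-theoretic background. To our knowledge, none of the following questions has been answered.
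\begin{enumerate}[label=(Q\arabic*)]
\item Does a uniform law of large numbers for independent observations remain true for stationary strongly mixing ones with the same marginal law?
\item Does every VC class have a rate of convergence in \eqref{eq:dev}, or satisfy a uniform central limit theorem, if the strong mixing coefficients decay fast enough?
\item Is every VC class learnable from such observations when $P$ is unknown?
\end{enumerate}

The proof of our upper bound shares its outline with the argument by which Oga and Koike \cite[Lemma 4.1]{OK24}, following \cite{SH20,Yu94}, compare the generalization error of a drift estimator with its empirical error. They replace the class by a deterministic finite net, couple the observations with independent copies, and apply Bernstein's inequality to each element of the net. The coupling uses $\beta$-mixing. For a single set, however, only one bit per observation has to be coupled, and strong mixing is enough for that. Everything therefore depends on whether a suitable net exists.

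We show that a class of Littlestone dimension $d$ always has one. With high probability, every member of the class agrees along the sample with elements of a fixed net, apart from a few points, provided that we may change the element $2^{d+1}$ times. This gives a distribution-free bound under strong mixing (Theorem \ref{thm:upper}), whose factor $2^d$ is necessary (Theorem \ref{thm:exp}). For VC classes no substitute exists. We construct Markov chains with uniformly controlled mixing coefficients whose trajectories form a class of VC dimension at most 2 (Lemma \ref{lem:chain}). With them we answer (Q1), (Q2) and (Q3) in the negative, for every positive mixing rate (Theorems \ref{thm:vc} and \ref{thm:pac}).

Section \ref{sec:def} fixes the setting and lists the known facts that we use. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:upper}--\ref{sec:pac}.

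\paragraph{Notation.}
A set $C$ is identified with its indicator, so that $C(x)\in\{0,1\}$. The cardinality of $A$ is $|A|$. An interval is a set of consecutive integers. We write $\FF_q$ for the field with $q$ elements, and $[j]:=(q^j-1)/(q-1)$ when $q$ is fixed.

\section{Assumptions and definitions}\label{sec:def}

\subsection{Assumptions on the observations}

The following is assumed throughout. It does not include stationarity.

\begin{ass}\label{ass:basic}
All the $X_i$ have the same law $P$, and $\mC$ is a non-empty countable class of measurable sets.
\end{ass}

For $\sigma$-fields $\mA$ and $\mB$, let $\alpha(\mA,\mB)$ be the supremum of $|\PP[A\cap B]-\PP[A]\PP[B]|$ over $A\in\mA$ and $B\in\mB$. Let $\rho(\mA,\mB)$ be the supremum of the correlations between square-integrable $\mA$-measurable and $\mB$-measurable variables. The strong mixing coefficients of $X=(X_i)$ are
\[
\alpha(k):=\sup_j\alpha\bigl(\sigma(X_i:i\le j),\sigma(X_i:i\ge j+k)\bigr),\qquad k\ge1,
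\]
and $\rho(k)$ is defined in the same way. We use the following facts; see \cite{Br05,Br07}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $4\alpha(\mA,\mB)\le\rho(\mA,\mB)$. If $U$ is $\mA$-measurable and $V$ is $\mB$-measurable, then $|\Cov(U,V)|\le4\alpha(\mA,\mB)\|U\|_\infty\|V\|_\infty$.
\item\label{M2} For a stationary Markov chain with transition operator $T$, $\rho(k)$ is the norm of $T^k$ on the space $L^2_0(P)$ of centred square-integrable functions.
\item\label{M3} If the $\sigma$-fields $\mA_j\vee\mB_j$, $j\ge1$, are independent, then $\rho(\bigvee_j\mA_j,\bigvee_j\mB_j)=\sup_j\rho(\mA_j,\mB_j)$.
\end{enumerate}
Our upper bound assumes only that $\alpha(k)$ is small. All our counterexamples have small $\rho(k)$, which is a stronger property by \ref{M1}.

\subsection{Dimensions of a class}

The VC dimension $\VC(\mH)$ of a class $\mH$ is the largest size of a set that is shattered by $\mH$, that is, all of whose subsets are traces of members of $\mH$. If $\VC(\mH)\le V$ and $\mH$ is countable, the following hold; see \cite[Chapters 12--13]{DGL96} and \cite[Section 8.3]{Ve18}.
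\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\mH$ has at most $(n+1)^V$ traces on a set of $n$ points.
\item\label{V2} For independent observations, $\EE\|P_n-P\|_\mH\le c_1\sqrt{(V+1)/n}$ with a universal constant $c_1$.
\item\label{V3} For independent observations, $\PP[\|P_n-P\|_\mH>t]\le8(n+1)^Ve^{-nt^2/32}$.
\end{enumerate}

The Littlestone dimension \cite{Li88} is defined recursively. We set $\Ld(\emptyset)=-1$, and $\Ld(\mH)\ge0$ if $\mH\ne\emptyset$. For $r\ge0$, $\Ld(\mH)\ge r+1$ means that there is a point $x$ such that both
\[
\{C\in\mH:C(x)=0\}\qquad\text{and}\qquad\{C\in\mH:C(x)=1\}
\]
have Littlestone dimension at least $r$. This dimension is monotone in $\mH$, and $\VC(\mH)\le\Ld(\mH)$.

\subsection{Learning rules}

Let $C\in\mC$ be an unknown target. A learning rule maps the labelled sample $(X_i,C(X_i))_{i=1}^n$, and possibly an independent random seed, to a function $\hat h_n:\mX\to\{0,1\}$. We do not require $\hat h_n\in\mC$. The generalization error is
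\[
\mathcal R_n(\hat h_n,C):=\PP\bigl[\hat h_n(X')\ne C(X')\bigr],
\]
where $X'$ has law $P$ and is independent of the sample and the seed.

\section{Main results}\label{sec:main}

We begin with the upper bound.

\begin{thm}\label{thm:upper}
There is a universal constant $c_0\ge2$ with the following property. Suppose that $\Ld(\mC)\le d$. Let $n\ge2$, $\delta\in(0,1)$ and
\[
u:=c_0(d+1)^2\log(n/\delta).
\]
Let $g\ge1$ be an integer with $\alpha(g)\le e^{-u}$, and put $\Lambda:=2^dgu/n$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:upper}
|P_n(C)-P(C)|\le2\sqrt{P(C)\Lambda}+16\Lambda\qquad\text{for all }C\in\mC.
\end{equation}
\end{thm}

\begin{rem}
(a) By the inequality $2\sqrt{P(C)\Lambda}\le\frac{\ep}{1+\ep}P(C)+\frac{1+\ep}{\ep}\Lambda$, \eqref{eq:upper} implies
\[
P(C)\le(1+\ep)P_n(C)+36\Lambda/\ep\qquad\text{for all }C\in\mC,\ \ep\in(0,1].
\]
This has the form of \cite[Lemma 4.1]{OK24}, but it needs neither $\beta$-mixing nor a net in the supremum norm. For a fixed target $C$, the class $\{C'\triangle C:C'\in\mC\}$ has the same Littlestone dimension as $\mC$. Hence any rule that returns a member of $\mC$ consistent with the labels has error at most $36\Lambda+\delta$.

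\noindent(b) The Littlestone dimension also controls uniform martingale laws of large numbers \cite{RST15}. Those compare $P_n$ with the average of the conditional laws of the $X_i$ given the past. They do not give \eqref{eq:upper}, because under strong mixing these conditional laws can be far from $P$ uniformly over $\mC$.
\end{rem}

\begin{cor}\label{cor:rate}
Suppose that $\Ld(\mC)\le d$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha(k)\le e^{-bk}$ for all $k$, where $b>0$, then for $n\ge2$
\[
\EE\|P_n-P\|_\mC\le c_b\,2^{d/2}(d+1)^2\frac{\log n}{\sqrt n},
\]
where $c_b$ depends only on $b$.
\item If $\alpha(k)\le a_k$ and $a_k\to0$, then $\EE\|P_n-P\|_\mC\le\ep_n$ for a sequence $\ep_n\to0$ depending only on $d$ and $(a_k)$.
\end{enumerate}
\end{cor}

\begin{exam}[Lines in a projective plane]
Let $P$ be uniform on the projective plane over $\FF_q$, $q\ge4$, and let $\mC$ be the class of lines. Then $\Ld(\mC)\le2$ (see Section \ref{sec:exp}), so Corollary \ref{cor:rate} holds uniformly in $q$. Bracketing does not give this. By \eqref{eq:grass} below and Chebyshev's inequality, a set of measure at most $1/2$ contains at most a fraction $1/q$ of the lines. Thus at least $q$ brackets of measure $1/4$ are needed to cover $\mC$.
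\end{exam}

When $\alpha(1)$ is small enough to take $g=1$, the bound \eqref{eq:upper} becomes non-trivial at a sample size $2^{d+O(\log d)}$. For independent observations $O(d)$ suffices. The next result shows that the exponential growth, including its base, cannot be improved.

\begin{thm}\label{thm:exp}
Let $d\ge2$, $n=2^{d-1}$ and $\ep\in(0,1)$. There are a finite class $\mC$ with $\Ld(\mC)\le d$ and identically distributed $X_1,\dots,X_n$ such that $\rho(1)\le\ep$ and $\|P_n-P\|_\mC\ge1-\ep$ almost surely.
\end{thm}

We now turn to VC classes. Our counterexamples are built from the following chains, whose mixing coefficients are controlled independently of the length of the trajectory. We identify a tuple of distinct points with the set of its entries when the order is irrelevant.

\begin{lem}\label{lem:chain}
Let $N\ge2$ and $\lambda,\ep\in(0,1)$. There are a finite set $W$, a stationary Markov chain $(V_i)$ on $W$ with uniform marginal law, and a family of $N$-tuples of distinct points of $W$, called \emph{paths}, such that:
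\begin{enumerate}[label=(\roman*)]
\item\label{c:mix} $\rho(1)\le\lambda$ and $\rho(2N)=0$.
\item\label{c:path} $(V_1,\dots,V_N)$ is a path with probability at least $1-\ep$.
\item\label{c:convex} If $(v_1,\dots,v_N)$ is a path and $i<l<j$, then every path containing $v_i$ and $v_j$ contains $v_l$.
\item\label{c:small} $N/|W|\le\ep$, and two independent uniform points of $W$ lie on a common path with probability at most $\ep$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:vc}
Let $(a_k)$ be a non-increasing sequence in $(0,1)$, and let $r_n\to0$. There are a stationary Markov chain $X$ with marginal law $P$ and $\rho(k)\le a_k$ for all $k$, and countable classes $\mC$ and $\mD$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\VC(\mC)\le2$, and almost surely $\|P_n-P\|_\mC\ge r_n$ for all large $n$.
\item For independent observations with law $P$, $\|P_n-P\|_\mD\to0$ almost surely. For the chain $X$, almost surely $\|P_n-P\|_\mD=1$ for all $n$.
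\end{enumerate}
\end{thm}

Part (b) answers (Q1). Part (a) answers (Q2): with $r_n=n^{-1/4}$ we get $\sqrt n\|P_n-P\|_\mC\to\infty$, so the uniform central limit theorem fails. It also shows that no mixing rate can turn the theorem of \cite{AN10} into a quantitative one. The positivity of $a_k$ cannot be dropped, since a finitely dependent sequence splits into finitely many independent subsequences.

A failure of uniform convergence does not by itself rule out learning by a suitably chosen rule. Our last result does, and so answers (Q3).

\begin{thm}\label{thm:pac}
There is a countable class $\mC$ on a countable set, with $\VC(\mC)\le6$, that has the following property. For every non-increasing sequence $(a_k)$ in $(0,1)$, every $n\ge1$, every $\ep>0$ and every learning rule, there are a target $C\in\mC$ and a stationary finite-state Markov chain $X$ with $\rho(k)\le a_k$ for all $k$ such that
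\[
\mathcal R_n(\hat h_n,C)\ge\frac12-\ep.
\]
\end{thm}

\begin{rem}
We do not characterize the classes that admit distribution-free bounds under strong mixing. Finite Littlestone dimension is sufficient but not necessary: half-lines in $\mathbb R$ have infinite Littlestone dimension and are covered by bracketing. Also, the sequence in Theorem \ref{thm:exp} is not stationary, and we do not know whether stationarity allows a smaller factor than $2^d$ in Theorem \ref{thm:upper}.
\end{rem}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The net is obtained from two lemmas. The first attaches a short list of sets to every subclass of $\mC$, in such a way that nested subclasses of equal rank have nested lists. The second says that two short lists computed from nearly independent data can share only elements of a fixed small family.

\subsection{Two lemmas on lists}

The next lemma is a variant of the irreducibility technique developed for private learning by Ghazi et al.~\cite{GGKM21}; see also \cite{BLM20,Ly25}. We give a full proof of the form that we need.

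\begin{lem}\label{lem:list}
Let $\mX$ be finite, $\Ld(\mC)\le d$ and $k\ge1$. To every non-empty $\mH\subset\mC$ one can assign a rank $R(\mH)\in\{0,\dots,d\}$ and a non-empty family $\mL(\mH)$ of subsets of $\mX$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{l:mono} If $\mH\subset\mG$, then $R(\mH)\le R(\mG)$. If in addition $R(\mH)=R(\mG)$, then $\mL(\mH)\subset\mL(\mG)$.
\item\label{l:local} For every $h\in\mL(\mH)$ and every set of at most $k$ points, some member of $\mH$ agrees with $h$ on these points.
\item\label{l:size} $|\mL(\mH)|\le((d+1)^dk+1)^d$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A\subset\mX$ and $f:A\to\{0,1\}$, let $\mH[f]$ be the set of members of $\mH$ that extend $f$, and write $|f|:=|A|$. Put $k_r:=(d+1)^{d-r}k$ for $0\le r\le d$ and $k_{d+1}:=0$. For $0\le r\le d$ define
\[
\mL_r(\mH):=\bigl\{h\subset\mX:\ \Ld(\mH[h|_A])\ge r\text{ whenever }|A|\le k_r\bigr\}.
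\]
This family increases with $\mH$, and $\mL_0(\mH)\supset\mH$. Let $R(\mH)$ be the largest $r$ with $\mL_r(\mH)\ne\emptyset$, and let $\mL(\mH):=\mL_{R(\mH)}(\mH)$. Then \ref{l:mono} and \ref{l:local} are immediate.

For \ref{l:size}, write $r=R(\mH)$ and $\kappa=k_{r+1}$. We prove the following by induction on $j=0,\dots,d-r$:
\begin{quote}
If $|f|\le(d-r-j)\kappa$ and $\Ld(\mH[f])\le r+j$, then at most $(\kappa+1)^j$ members of $\mL_r(\mH)$ extend $f$.
\end{quote}
The case where $j=d-r$ and $f$ is empty gives \ref{l:size}.

Let $j=0$, and suppose that two such members differ at a point $x$. We have $|f|+1\le(d-r)\kappa+1\le k_r$. So both labels of $x$ leave a subclass of $\mH[f]$ of dimension at least $r$. Then $\Ld(\mH[f])\ge r+1$, a contradiction.

Let $j\ge1$. Since $\Ld(\mH[f])\le r+j$, for each $x$ we can choose a label $f^*(x)$ such that
\[
\Ld\bigl(\{C\in\mH[f]:C(x)\ne f^*(x)\}\bigr)\le r+j-1.
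\]
Because $\mL_{r+1}(\mH)$ is empty, there is a set $A'$ with $|A'|\le\kappa$ and $\Ld(\mH[f^*|_{A'}])\le r$. An extension of $f$ either agrees with $f^*$ on $A'$ or disagrees with it at one of the points of $A'$. This gives at most $\kappa+1$ cases. A case that contradicts $f$ contains no extension. Every other case prescribes an extension $f'$ of $f$ with $|f'|\le|f|+\kappa$ and $\Ld(\mH[f'])\le r+j-1$. The induction hypothesis applies to each $f'$.
\end{proof}

The second lemma is a form of the classical principle that weakly correlated variables have little common information; cf.~Witsenhausen \cite{Wi75}.

\begin{lem}\label{lem:common}
Let $L$ and $L'$ be random subsets of a finite set, each with at most $s$ elements, and suppose that $\alpha(\sigma(L),\sigma(L'))\le a$. Let $\mathcal U$ be a non-random set with $\PP[h\in L]\le\theta$ for all $h\in\mathcal U$. Then
\[
\PP[L\cap L'\cap\mathcal U\ne\emptyset]\le s\theta+4s^2a.
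\]
\end{lem}

\begin{proof}
The probability is at most
\[
\sum_{h\in\mathcal U}\PP[h\in L]\,\PP[h\in L']+\sum_{h\in\mathcal U}\Cov\bigl(1_{\{h\in L\}},1_{\{h\in L'\}}\bigr).
\]
The first sum is at most $\theta\,\EE|L'|\le s\theta$. The second is the average, over all choices of signs $(e_h)\in\{-1,1\}^{\mathcal U}$, of
\[
\Cov\Bigl(\sum_{h\in L\cap\mathcal U}e_h,\ \sum_{h\in L'\cap\mathcal U}e_h\Bigr).
\]
Both variables are bounded by $s$, so \ref{M1} bounds each covariance by $4s^2a$.
\end{proof}

\subsection{Proof of the bound}

We may assume $d\le n$ and $g\le n$, since otherwise $\Lambda\ge1$. The event on which \eqref{eq:upper} fails is an increasing union of the corresponding events for finite subclasses. So we may assume that $\mC$ is finite. Replacing each $X_i$ by its atom in the partition generated by $\mC$ does not increase $\alpha(g)$, so we may also assume that $\mX$ is finite.

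With $c_1$ as in \ref{V2}, put
\[
k:=\lceil c_1^2(d+2)n^2\rceil,\qquad s:=(n+1)^{d+1}\bigl((d+1)^dk+1\bigr)^d,\qquad \eta:=\frac{\delta}{9n}.
\]
Since $d\le n$, $\log s$ is at most a universal multiple of $(d+1)^2\log n$. We can therefore fix $c_0$ so that
\begin{equation}\label{eq:u}
e^{-u}\le\frac{\eta^2}{n^8s^2}.
\end{equation}
Split $\{1,\dots,n\}$ into the $g$ residue classes modulo $g$. Fix one class, and denote its observations in order by $Y_1,\dots,Y_m$. For every $i$, the strong mixing coefficient between $(Y_1,\dots,Y_i)$ and $(Y_{i+1},\dots,Y_m)$ is at most $e^{-u}$. Below, $I$ and $J$ denote subintervals of $\{1,\dots,m\}$. There are at most $n^2$ non-empty ones.

\subsubsection{Step 1: A deterministic net}

For $C\in\mC$, define
\[
\mH_I(C):=\bigl\{C'\in\mC:\ C'(Y_i)=C(Y_i)\text{ for all }i\in I,\ \lceil nP(C')\rceil=\lceil nP(C)\rceil\bigr\}.
\]
This class contains $C$, and it decreases as $I$ grows. With the lists of Lemma \ref{lem:list}, let
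\[
L_I:=\bigcup_{C\in\mC}\mL(\mH_I(C)).
\]
The family $L_I$ is a function of $(Y_i)_{i\in I}$. By \ref{V1}, there are at most $(n+1)^{d+1}$ different classes $\mH_I(C)$ for a given $I$, so $|L_I|\le s$. Put $\theta:=\eta/(n^4s)$ and
\[
\mN:=\{h\subset\mX:\ \PP[h\in L_I]>\theta\text{ for some non-empty }I\}.
\]
This family is not random. Since $\sum_h\PP[h\in L_I]\le s$ for each $I$,
\begin{equation}\label{eq:netsize}
|\mN|\le n^2s/\theta=n^6s^2/\eta.
\end{equation}
Let $E_1$ be the event that $L_I\cap L_J\subset\mN$ for all disjoint non-empty $I$ and $J$. Lemma \ref{lem:common} and \eqref{eq:u} give
\[
\PP[E_1^c]\le n^4(s\theta+4s^2e^{-u})\le5\eta.
\]

\subsubsection{Step 2: Piecewise approximation}

Given $C\in\mC$, call $I$ \emph{matched} if it is empty or there is $h\in\mN$ with
\begin{equation}\label{eq:match}
h(Y_i)=C(Y_i)\text{ for all }i\in I\qquad\text{and}\qquad|P(h)-P(C)|\le3/n.
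\end{equation}
A subinterval of a matched interval is matched. Put $B:=2^{d+1}$.

\begin{lem}\label{lem:piece}
On $E_1$, for every $C\in\mC$, the set $\{1,\dots,m\}$ can be partitioned into at most $B$ matched intervals and at most $B$ single points.
\end{lem}

\begin{proof}
We first show that there are no $B$ disjoint unmatched intervals. Suppose that there are. Place them from left to right at the leaves of a complete binary tree of depth $d+1$. Attach to each node the smallest interval containing the leaves below it. The intervals of two siblings are disjoint and lie in the interval of their parent.

Give a node with interval $I$ the rank $R(\mH_I(C))$. By Lemma \ref{lem:list}\ref{l:mono}, the rank of a child is at least that of its parent. Start at the root, and move to a child of strictly larger rank as long as there is one. Ranks lie in $\{0,\dots,d\}$, so we stop after at most $d$ moves. We are then at an internal node $I$ whose children $I'$ and $I''$ have the same rank as $I$. Choose $h\in\mL(\mH_I(C))$. By Lemma \ref{lem:list}\ref{l:mono} and the definition of $E_1$,
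\[
h\in L_{I'}\cap L_{I''}\subset\mN.
\]

Lemma \ref{lem:list}\ref{l:local}, applied to single points, gives $h(Y_i)=C(Y_i)$ for $i\in I$. The class $\mC\cup\{h\}$ has VC dimension at most $d+1$. By \ref{V2} and the choice of $k$, there are points $z_1,\dots,z_k$ whose empirical measure is within $1/n$ of $P$ on this class. Some $C'\in\mH_I(C)$ agrees with $h$ at these points, so $|P(h)-P(C')|\le2/n$. Also $|P(C')-P(C)|\le1/n$ by the definition of $\mH_I(C)$. Thus $I$ is matched, and so are the leaves below it. This is a contradiction.

Now scan $\{1,\dots,m\}$ from the left, and close the current interval as soon as it becomes unmatched. Fewer than $B$ intervals are closed. Each of them is a matched interval followed by one point, and what remains at the end is matched.
\end{proof}

\subsubsection{Step 3: Coupling and Bernstein's inequality}

Fix $h\in\mN$. Put $\xi_i:=h(Y_i)$, $p:=P(h)$ and $p_i:=\PP[\xi_i=1\mid\xi_1,\dots,\xi_{i-1}]$. Since $\EE p_i=p$, with $A:=\{p_i>p\}$ we have
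\[
\EE|p_i-p|=2\bigl(\PP[A\cap\{\xi_i=1\}]-\PP[A]\,p\bigr)\le2e^{-u}.
\]
We can realize the law of $(\xi_i)$ recursively as $\xi_i=1_{\{U_i\le p_i\}}$, where the $U_i$ are independent and uniform on $[0,1]$. The variables $\xi_i^*:=1_{\{U_i\le p\}}$ are then independent, and $(\xi_i)=(\xi_i^*)$ except with probability at most $2ne^{-u}$. Apply Bernstein's inequality to $(\xi_i^*)$ on each interval. It follows that
\begin{equation}\label{eq:bern}
\Bigl|\sum_{i\in I}\bigl(h(Y_i)-P(h)\bigr)\Bigr|\le\sqrt{2|I|P(h)u}+u\qquad\text{for all }I,
\end{equation}
except with probability at most $(2n+2n^2)e^{-u}$. Let $E_2$ be the event that \eqref{eq:bern} holds for all $h\in\mN$. By \eqref{eq:u} and \eqref{eq:netsize}, $\PP[E_2^c]\le4\eta$.

\subsubsection{Step 4: Conclusion}

On $E_1\cap E_2$, take $C\in\mC$ and the partition of Lemma \ref{lem:piece}. By \eqref{eq:match} and \eqref{eq:bern}, a matched interval $I$ contributes at most
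\[
\sqrt{2|I|(P(C)+3/n)u}+u+3|I|/n
\]
to $|\sum_i(C(Y_i)-P(C))|$. A single point contributes at most 1. The Cauchy--Schwarz inequality and $Bu\ge1$ yield
\begin{align*}
\Bigl|\sum_{i=1}^m\bigl(C(Y_i)-P(C)\bigr)\Bigr|
&\le\sqrt{2Bm(P(C)+3/n)u}+Bu+3+B\\
&\le\sqrt{2BmP(C)u}+8Bu.
\end{align*}
This holds for all $g$ residue classes at once with probability at least $1-9g\eta\ge1-\delta$. Their sizes add up to $n$, so
\[
n|P_n(C)-P(C)|\le\sqrt{2BgnP(C)u}+8Bgu.
\]
Since $Bgu/n=2\Lambda$, this is \eqref{eq:upper}. \qed

\subsection{Proof of Corollary \ref{cor:rate}}

As $\|P_n-P\|_\mC\le1$, Theorem \ref{thm:upper} gives $\EE\|P_n-P\|_\mC\le18\sqrt\Lambda+\delta$. For (a), take $\delta=1/n$ and $g=\lceil u/b\rceil$.

For (b), fix $m\ge2$, put $u_m:=2c_0(d+1)^2\log m$, and choose $g$ with $a_g\le e^{-u_m}$. Apart from fewer than $mg$ indices, $\{1,\dots,n\}$ splits into arithmetic progressions of length $m$ and step $g$. Apply the theorem to each progression, with gap 1 and $\delta=1/m$. We obtain
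\[
\EE\|P_n-P\|_\mC\le18\sqrt{2^du_m/m}+\frac1m+\frac{mg}{n}.
\]
Let $\ep_n$ be the infimum of the right hand side over $m$. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

A \emph{uniform flag} in $\FF_q^{D}$ is a uniformly distributed chain $Z_1\subset\dots\subset Z_{D-1}$ of subspaces with $\dim Z_i=i$. We write $Z_A:=(Z_i)_{i\in A}$. Estimates of the following kind are known in the theory of high-dimensional expanders \cite{DD19}, and we include a proof.

\begin{lem}\label{lem:flag}
For a uniform flag and disjoint sets of levels $A$ and $B$, we have $\rho(Z_A,Z_B)^2\le|A||B|/q$.
\end{lem}

\begin{proof}
Let $1\le i\le D-2$. The Grassmann graph on the $i$-dimensional subspaces has the eigenvalues $q^{j+1}[i-j][D-i-j]-[j]$, $0\le j\le\min(i,D-i)$, which decrease in $j$; see \cite[Theorem 9.3.3]{BCN89}. Let $\mathsf A$ be its adjacency matrix. The operator $f\mapsto\EE[\EE[f(Z_i)\mid Z_{i+1}]\mid Z_i]$ equals $(\mathsf A+[D-i]\,\mathrm{Id})/([D-i][i+1])$. Its second eigenvalue, which corresponds to $j=1$, is
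\begin{equation}\label{eq:grass}
\rho(Z_i,Z_{i+1})^2=\frac{q\,[i]\,[D-i-1]}{[i+1]\,[D-i]}\le\frac1q.
\end{equation}
The flag is a Markov chain, so $\rho(Z_i,Z_j)^2\le1/q$ for all $i<j$.

The same bound holds conditionally on any set of other levels. Indeed, if one of these levels lies between $i$ and $j$, then $Z_i$ and $Z_j$ are conditionally independent. Otherwise let $a<i$ and $b>j$ be the nearest conditioned levels, where $Z_0=\{0\}$ and $Z_D=\FF_q^D$. Then $(Z_l/Z_a)_{a<l<b}$ is conditionally a uniform flag in $Z_b/Z_a$.

Finally, finitely valued variables $U,V,V'$ satisfy
\begin{equation}\label{eq:chainrule}
\rho(U,(V,V'))^2\le\rho(U,V)^2+\max_v\rho(U,V'\mid V=v)^2.
\end{equation}
To see this, write for $F=f(U)$
\[
\Var\EE[F\mid V,V']=\Var\EE[F\mid V]+\EE\Var\bigl(\EE[F\mid V,V']\bigm|V\bigr),
\]
and use $\EE\Var(F\mid V)\le\Var F$. Apply \eqref{eq:chainrule} repeatedly, first to the levels in $B$ and then to those in $A$. This bounds $\rho(Z_A,Z_B)^2$ by $|A||B|$ terms, each at most $1/q$.
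\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Take a prime $q\ge d^2/\ep^2$. Let $\mX$ be the set of one-dimensional subspaces of $\FF_q^{d+1}$ and $P$ the uniform law. Let $\mC$ be the class of $d$-dimensional subspaces, regarded as subsets of $\mX$. Each member has measure $[d]/[d+1]\le1/q\le\ep$.

The members containing a given $j$-dimensional subspace $U$ form a class of Littlestone dimension at most $d-j$. This follows by downward induction on $j$. For $j=d$ the class has one member. For $j<d$, a point in $U$ admits only the label 1, and giving the label 1 to a point outside $U$ leaves the class associated with a subspace of dimension $j+1$. In particular $\Ld(\mC)\le d$.

Take a complete binary tree with the root at level $d$ and $n=2^{d-1}$ leaves at level 1. Attach to the root a uniform member of $\mC$. Given the subspace at a node of level $j\ge2$, attach to its two children independent uniform $(j-1)$-dimensional subspaces of it. Let $X_1,\dots,X_n$ be the subspaces at the leaves, from left to right. They all lie in the subspace at the root, so $\|P_n-P\|_\mC\ge1-\ep$.

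Fix $i<n$. The subspaces $Z_1,\dots,Z_d$ on the branch from the root to the leaf $i$ form a uniform flag. In particular $X_i=Z_1$ has law $P$, and by symmetry so has $X_n$. Let $B$ be the set of levels at which this branch continues to the left child, and let $A:=\{1,\dots,d\}\setminus B$. The leaves before $i$ belong to subtrees that leave the branch at levels in $A$. The leaves after $i$ belong to subtrees that leave it at levels in $B$. Hence
\[
(X_1,\dots,X_i)=F(Z_A,\zeta),\qquad(X_{i+1},\dots,X_n)=F'(Z_B,\zeta')
\]
for some functions $F,F'$, where $\zeta$, $\zeta'$ and the flag are independent. Averaging over $\zeta$ and $\zeta'$ preserves covariances between the two sides and does not increase variances. So their maximal correlation is at most $\rho(Z_A,Z_B)\le d/\sqrt q\le\ep$.
\end{proof}

\section{Proof of Lemma \ref{lem:chain}}\label{sec:chain}

The chain is a shift register. At each step its whole content is translated by a random element of a small-bias set (cf.~\cite{NN93,AR94}). The translations make consecutive states almost uncorrelated, yet they can be recovered from the two ends of a short trajectory.

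\medskip
\noindent\textbf{Step 1: The translations.} Put $m:=2N$, $G:=\FF_2^r$ and $K:=r^2$, where $r$ will be large. We claim that, for all large $r$, there are elements $\phi_t(s)\in G$, $1\le t<m$, $1\le s\le K$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{p:bias} $\bigl|K^{-1}\sum_{s}(-1)^{\sum_t\langle b_t,\phi_t(s)\rangle}\bigr|\le\lambda$ for every non-zero $(b_1,\dots,b_{m-1})\in G^{m-1}$.
\item\label{p:inj} For each $1\le k<N$, the map $(s_1,\dots,s_k)\mapsto\sum_{l=1}^k\phi_l(s_l)$ is injective.
\end{enumerate}
Choose the $\phi_t(s)$ independently and uniformly. The summands in \ref{p:bias} are independent symmetric signs. By Hoeffding's inequality, \ref{p:bias} fails with probability at most $2^{rm+1}e^{-K\lambda^2/2}$. Two distinct tuples in \ref{p:inj} have the same image with probability $2^{-r}$, so \ref{p:inj} fails with probability at most $NK^{2N}2^{-r}$. Both bounds tend to zero as $r\to\infty$, which proves the claim.

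\medskip
\noindent\textbf{Step 2: The chain.} Let $W:=G^m$. From $x=(x_1,\dots,x_m)$ the chain moves to
\[
\bigl(\xi,\ x_1+\phi_1(s),\ \dots,\ x_{m-1}+\phi_{m-1}(s)\bigr),
\]
where $\xi\in G$ and $s\in\{1,\dots,K\}$ are fresh independent uniform variables. The uniform law is invariant, and we start the chain from it.

The characters $\chi_b(x):=(-1)^{\sum_t\langle b_t,x_t\rangle}$, $b\in G^m\setminus\{0\}$, form an orthonormal basis of $L_0^2$. If $b_1\ne0$, the transition operator satisfies $T\chi_b=0$. If $b_1=0$, then
\[
T\chi_b=\gamma_b\,\chi_{(b_2,\dots,b_m,0)},\qquad|\gamma_b|\le\lambda,
\]
by \ref{p:bias}. The images of distinct basis elements are orthogonal, so $T$ has norm at most $\lambda$ on $L_0^2$. Also $T^m\chi_b=0$ for every $b\ne0$. By \ref{M2}, this proves \ref{c:mix}.

\medskip
\noindent\textbf{Step 3: The paths.} If $y$ is reached from $x$ in $k<m$ steps using $s_1,\dots,s_k$, then
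\begin{equation}\label{eq:shift}
y_{t+k}=x_t+\sum_{l=1}^k\phi_{t+l-1}(s_l),\qquad1\le t\le m-k.
\end{equation}
Let $\Sigma$ be the set of all sums of at most $m$ of the elements $\phi_t(s)$, including the empty sum. Then $|\Sigma|\le(mK+1)^m$, so $|\Sigma|2^{-r}\to0$. Call $x$ \emph{generic} if $x_a+x_b\notin\Sigma$ for all $a\ne b$. For generic $x$, the last coordinate in \eqref{eq:shift} gives two facts.
\begin{itemize}
\item The chain cannot return to $x$ in $k$ steps if $1\le k<m$, since then $x_m+x_{m-k}\in\Sigma$.
\item If $y$ can be reached from $x$ both in $k$ and in $k'$ steps, where $0\le k,k'<N$, then $x_{m-k}+x_{m-k'}\in\Sigma$, and so $k=k'$.
\end{itemize}
We define a path to be a possible trajectory $(v_1,\dots,v_N)$ of the chain all of whose states are generic. By the first fact, its states are distinct. A uniform state fails to be generic with probability at most $m^2|\Sigma|2^{-r}$, so \ref{c:path} holds for large $r$.

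To prove \ref{c:convex}, let $x=v_i$, $y=v_j$ and $k=j-i$, and take another path containing $x$ and $y$. If it visited $y$ first, the chain could return to $x$ in at most $2N-2$ steps. So it goes from $x$ to $y$, and it does so in $k$ steps by the second fact. By \eqref{eq:shift} with $t=1$ and by \ref{p:inj}, both paths use the same $s_1,\dots,s_k$. Let $z$ be the state of either path $l$ steps after $x$, where $0<l<k$. A coordinate $z_t$ with $t>l$ is determined by $x_{t-l}$ and $s_1,\dots,s_l$. A coordinate $z_t$ with $t\le l$ is determined by $y_{t+k-l}$ and $s_{l+1},\dots,s_k$. Hence the two paths coincide between $x$ and $y$.

Finally, if $x$ and $y$ lie on a common path, then $y_m+x_{m-k}\in\Sigma$ or $x_m+y_{m-k}\in\Sigma$ for some $0\le k<N$. For independent uniform $x$ and $y$, this has probability at most $2N|\Sigma|2^{-r}$. Since $|W|=2^{rm}$, \ref{c:small} holds for large $r$. \qed

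\section{Proof of Theorem \ref{thm:vc}}\label{sec:vc}

Choose integers $N_1<N_2<\cdots$ such that $N_j\ge4^{j+1}$ and $r_n\le2^{-j-3}$ for all $n>N_j$. Let $(V_i^j)_i$, $j\ge1$, be independent chains given by Lemma \ref{lem:chain} with
\[
N=N_j,\qquad\lambda=a_{2N_j},\qquad\ep=2^{-j-2},
\]
and let $W_j$ be their state spaces. By Lemma \ref{lem:chain}\ref{c:mix}, each of them satisfies $\rho(k)\le a_k$ for all $k$. Let $(M_i)$ be an independent sequence of i.i.d.~variables with $\PP[M_i=j]=2^{-j}$, $j\ge1$. Then
\[
X_i:=(M_i,V_i^1,V_i^2,\dots)
\]
is a stationary Markov chain, and $\rho(k)\le a_k$ by \ref{M3}. For $j\ge1$ and a path $\pi$ in $W_j$, define
\[
D_{j,\pi}:=\{(\mu,v^1,v^2,\dots):v^j\in\pi\},\qquad C_{j,\pi}:=D_{j,\pi}\cap\{\mu=j\}.
\]
Let $\mD$ and $\mC$ be the classes of all these sets, and let $\mD_j$ be the part of $\mD$ with index $j$. All these sets have measure at most $2^{-j-2}$ by Lemma \ref{lem:chain}\ref{c:small}.

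Suppose that $\mD_j$ shatters three points. Their $W_j$-coordinates are then distinct and lie on one path. By Lemma \ref{lem:chain}\ref{c:convex}, no member of $\mD_j$ contains the outer two without the middle one, which is a contradiction. So $\VC(\mD_j)\le2$. Members of $\mC$ with different indices $j$ are disjoint, so the same argument gives $\VC(\mC)\le2$.

By Lemma \ref{lem:chain}\ref{c:path} and the Borel--Cantelli lemma, almost surely $\pi_j:=(V_1^j,\dots,V_{N_j}^j)$ is a path for all large $j$.

\medskip
\noindent\textbf{Proof of (a).} For $n>N_1$, let $j=j(n)$ satisfy $N_{j-1}<n\le N_j$. Then $2^j\le\sqrt n$ and $r_n\le2^{-j-2}$. By Chernoff's bound,
\[
\PP\bigl[|\{i\le n:M_i=j\}|<n2^{-j-1}\bigr]\le e^{-n2^{-j}/8}\le e^{-\sqrt n/8},
\]
which is summable in $n$. Hence, almost surely, for all large $n$,
\[
P_n(C_{j,\pi_j})-P(C_{j,\pi_j})\ge2^{-j-1}-2^{-j-2}\ge r_n.
\]

\noindent\textbf{Proof of (b).} For the chain and fixed $n$, we have $P_n(D_{j,\pi_j})=1$ for all large $j$, while $P(D_{j,\pi_j})\to0$. Thus $\|P_n-P\|_\mD=1$.

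Now let the observations be independent, and fix $t>0$. By \ref{V3},
\[
\PP\Bigl[\max_{j\le\sqrt n}\|P_n-P\|_{\mD_j}>t\Bigr]\le8\sqrt n\,(n+1)^2e^{-nt^2/32}.
\]
By Lemma \ref{lem:chain}\ref{c:small}, the probability that some set in $\bigcup_{j>\sqrt n}\mD_j$ contains two of the first $n$ observations is at most $n^22^{-\sqrt n}$. Outside this event, the deviation over these sets is at most $\max(1/n,2^{-\sqrt n})$. Both probabilities are summable in $n$, so $\|P_n-P\|_\mD\to0$ almost surely. \qed

\section{Proof of Theorem \ref{thm:pac}}\label{sec:pac}

\noindent\textbf{Step 1: The class.} For integers $N,j\ge2$, take $W$, the chain $(V_i)$ and the paths from Lemma \ref{lem:chain} with $\lambda=\ep=1/j$. Let $Q$ be the set of pairs $(\pi,w)$, where $\pi$ is a path and $w\in W\setminus\pi$. For $v\in W$ put
\[
Q_v:=\{(\pi,w)\in Q:v\notin\pi\cup\{w\}\}.
\]
For $\theta\in\{0,1\}^Q$ and $v\in W$, define a point and a label by
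\[
x_\theta(v):=(v,\theta|_{Q_v}),\qquad y_\theta(v):=\sum_{\pi:\,v\notin\pi}\theta_{(\pi,v)}\pmod 2.
\]
Let $C_\theta:=\{x_\theta(v):y_\theta(v)=1\}$, so that $C_\theta(x_\theta(v))=y_\theta(v)$. This defines a finite class on a finite set for each pair $(N,j)$. We take these finite sets to be disjoint, and let $\mX$ and $\mC$ be the unions over all $(N,j)$.

\medskip
\noindent\textbf{Step 2: The VC dimension.} Suppose that $\mC$ shatters a set of seven points. This set lies in some $C_\theta$, so it has the form $x_\theta(S)$, where $|S|=7$ and $y_\theta=1$ on $S$. Any non-empty proper subset of it is the trace of some $C_{\theta'}$ with the same $(N,j)$ and $\theta'\ne\theta$. Let $\Delta(\theta')\ne\emptyset$ be the set of pairs $(\pi,w)$ at which $\theta'$ and $\theta$ differ. For $v\in S$, the definitions give two implications.
\begin{enumerate}[label=(\arabic*)]
\item If $x_\theta(v)\in C_{\theta'}$, then $x_\theta(v)=x_{\theta'}(v)$. Hence $v\in\pi\cup\{w\}$ for all $(\pi,w)\in\Delta(\theta')$.
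\item If $v\in\pi$ for all $(\pi,w)\in\Delta(\theta')$, then $x_{\theta'}(v)=x_\theta(v)$ and $y_{\theta'}(v)=y_\theta(v)=1$. Hence $x_\theta(v)\in C_{\theta'}$.
\end{enumerate}
Apply (1) to a trace with six points. It shows that five points of $S$ lie on one path, say $v_1,\dots,v_5$ in this order. Next choose $\theta'$ whose trace corresponds to $\{v_1,v_2,v_4,v_5\}$. By (1), for every $(\pi,w)\in\Delta(\theta')$, the path $\pi$ contains at least three of these four points. It therefore contains a point on each side of $v_3$, and so it contains $v_3$ by Lemma \ref{lem:chain}\ref{c:convex}. By (2), $x_\theta(v_3)\in C_{\theta'}$, contrary to the choice of $\theta'$. Thus $\VC(\mC)\le6$.

\medskip
\noindent\textbf{Step 3: The lower bound.} Take $N=\max(n,2)$ and $j\ge2$ with $1/j\le\min(a_{2N},\ep)$. For the target $C_\theta$, let the observations be $X_i:=x_\theta(V_i)$. The map $x_\theta$ is injective, so this is a stationary finite-state Markov chain. It satisfies $\rho(k)\le a_k$ for all $k$ by Lemma \ref{lem:chain}\ref{c:mix}. A test point is $X'=x_\theta(V')$, where $V'$ is uniform on $W$ and independent of the chain.

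Let $\theta$ be uniform on $\{0,1\}^Q$ and independent of everything else. Consider the event that $\pi:=(V_1,\dots,V_N)$ is a path and $V'\notin\pi$. It has probability at least $1-2/j$. On this event, condition on $\pi$, on $V'$ and on the seed of the rule, and flip the bit $\theta_{(\pi,V')}$. The flip preserves the law of $\theta$. It leaves $x_\theta(v)$ unchanged for $v\in\pi\cup\{V'\}$, and it leaves $y_\theta(v)$ unchanged for $v\in\pi$. So the labelled sample, the test point and the prediction all stay the same, whereas the true label $y_\theta(V')$ is reversed. The conditional probability of an error is therefore exactly $1/2$.

Consequently, the average of $\mathcal R_n(\hat h_n,C_\theta)$ over $\theta$ is at least $1/2-1/j\ge1/2-\ep$, and some $\theta$ attains this bound. \qed

\end{document}
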